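\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\SH}{\mathbb{S}_H^{2n-1}}
\newcommand{\Sq}{\mathbb{S}_{q,\theta}^{2n-1}}
\begin{document}

\title{Polynomial Vector Bundles over Multipullback Quantum Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheu proved that finitely generated projective modules over the C*-algebra of the multipullback quantum sphere $\SH$ are free in rank at least $\lfloor\frac{n-1}{2}\rfloor+3$. We show that for polynomial vector bundles the bound does not depend on the dimension, and we find its exact value. Over the coordinate algebra $\cO(\SH)$, all finitely generated projective modules of positive rank are free, and Sheu's standard projections represent all isomorphism classes. Over the coordinate algebra $\cO(\Sq)$ with arbitrary disk parameters $q\in[0,1)^n$ and arbitrary twist $\theta$, all those of rank at least two are free. The bound two is optimal whenever $n\geq2$ and $(q,\theta)\neq(0,0)$. We also classify the modules of positive rank over the coordinate algebra of the quantum projective space $\mathbb{P}^{n-1}(\cT)$.

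\begin{description}
\item[Keywords:] multipullback quantum sphere; coordinate algebra; projective module; Serre's problem; cancellation problem; stable rank
\item[AMS 2020 Mathematics Subject Classification:] 46L85; 19A13; 16D40
\end{description}
\end{abstract}

\section{Introduction}

A quantum space usually comes with two algebras, a coordinate $*$-algebra given by generators and relations, and a C*-completion of it. The Heegaard quantum $3$-spheres of Baum, Hajac, Matthes, and Szyma\'nski \cite{BHMS} have coordinate algebras that depend on two disk parameters and a twist, while their C*-algebras depend only on the twist. In higher dimensions, the twisted multipullback C*-algebras $C(\mathbb{S}^{2n-1}_{H,\theta})$ were introduced by Hajac, Nest, Pask, Sims, and Zieli\'nski \cite{HNPSZ}, who computed their $K$-groups and those of the associated quantum projective spaces.

Vector bundles over such a space are finitely generated projective modules, and the $K_0$-group describes them only up to stable isomorphism. Using Rieffel's stable ranks \cite{Ri}, Sheu \cite{Sh} proved that over the untwisted algebra $C(\SH)$ they are free in rank at least $\lfloor\frac{n-1}{2}\rfloor+3$. He also classified a family of standard projections, and asked whether there are other projections of low rank and what changes under a twist. Later work includes a classification for the Vaksman--Soibelman spheres \cite{Sh2} and a further study of the $K$-theory of quantum projective planes \cite{DHMZ}.

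In algebra, a bound that grows with the dimension can sometimes be removed. The model is the Quillen--Suslin theorem, which also holds for Laurent polynomial rings \cite{Su,Sw}. For noncommutative rings the natural bound is rank two, as in the theorems of Stafford on Weyl algebras \cite{St1} and of Artamonov on quantum polynomial algebras with generic parameters \cite{Ar}. Quantum tori at roots of unity are covered by the work of Stavrova \cite{Sv}. These results concern Noetherian domains. For $n\geq2$ the coordinate algebra $\cO(\Sq)$ has zero divisors, and it is not Noetherian if a disk parameter vanishes.

In this paper, we prove the optimal form of Sheu's theorem for these coordinate algebras. For all $n$, $q$, and $\theta$, projective modules of rank at least two over $\cO(\Sq)$ are free, and for $n\geq2$ and $(q,\theta)\neq(0,0)$ there is a non-free one of rank one (Theorem 2). In the remaining case of Sheu's sphere $\SH$, every idempotent over the coordinate algebra is equivalent to a standard projection (Theorem 3). So a projective module of any positive rank over $C(\SH)$ is free if and only if it can be defined by a polynomial idempotent. We also prove the cancellation law in all positive ranks over $\cO(\mathbb{P}^{n-1}(\cT))$ (Theorem 4). The proofs follow a composition sequence like the one in \cite{Sh}. Layers with a vanishing disk parameter are handled by infinite matrices, and the others by an adaptation of Stafford's elimination of variables \cite{St1}.

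Our bounds do not extend to arbitrary idempotents over the C*-algebras, for the topological reason explained at the end of Section 7. We do not classify the modules of rank at most one when $(q,\theta)\neq(0,0)$.

\section{Notations}

Modules are right modules unless stated otherwise, and projective modules are finitely generated. The involutions of our algebras turn the results into results on left modules. Idempotent matrices are equivalent, $p\sim p'$, if they define isomorphic modules, and $\boxplus$ is the diagonal sum. We write $[n]=\{1,\dots,n\}$, $\Z_\geq=\{0,1,\dots\}$, and $M_\infty(A)$ for the ring of countably infinite matrices with finitely many nonzero entries.

A row $v\in A^r$ is unimodular if $\sum v_iA=A$, and $e_1,\dots,e_r$ are the standard rows. For an ideal $J$ of $A$, the group $E_r(J)$ is generated by the elementary matrices whose off-diagonal entry lies in $J$. Elementary matrices lift along surjections. A row with a unimodular proper subrow lies in $e_1E_r(A)$. If $E_r(A)$ is transitive on unimodular rows for all $r\geq3$, then $P\oplus A^k\cong A^{m+k}$ with $m\geq2$ implies $P\cong A^m$.

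We refer to \cite{Ba,We} for the half exactness of $K_0$ and Milnor's Mayer--Vietoris sequence, and to \cite{MR} for Noetherian rings. We use the following known results.

\begin{enumerate}
\item[(i)] Projective modules over an iterated skew polynomial or skew Laurent extension of $\C$ by automorphisms are stably free \cite[Chapter 12]{MR}. The $K_1$-group of a quantum torus is generated by units \cite[Section 4]{CNP}.
\item[(ii)] Over $L=\C[t_1^{\pm1},\dots,t_d^{\pm1}]$, projective modules are free \cite{Sw}, and $SL_r(L)=E_r(L)$ for $r\geq3$ \cite{Su}.
\item[(iii)] Let $H$ be a reductive group over $L$. If its isotropic rank is at least one, then generically trivial \'etale $H$-torsors are trivial. If its isotropic rank is at least two, then an element of $H(L)$ that lies in the elementary subgroup over $\C((t_1))\cdots((t_d))$ lies in the elementary subgroup over $L$ \cite[Theorem 1.2 and Corollary 1.5]{Sv}.
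\end{enumerate}

We need (iii) only for $H=GL_r(T)$ with $T$ an Azumaya $L$-algebra. This group has isotropic rank at least $r-1$ and elementary subgroup $E_r(T)$.

\section{Quantum spaces as polynomial algebras}

Fix $q\in[0,1)^n$ and an antisymmetric matrix $\theta$ over $\mathbb{R}/\Z$ with zero diagonal, and put $\lambda_{jk}=e^{2\pi i\theta_{jk}}$. The coordinate algebra $\cB$ of the quantum polydisk is generated by $x_i$ and $y_i=x_i^*$ for $i\in[n]$, subject to
\[
y_ix_i-q_ix_iy_i=1-q_i,\qquad x_ix_j=\lambda_{ij}x_jx_i,\qquad x_iy_j=\lambda_{ij}^{-1}y_jx_i\quad(i\neq j)
\]
and the adjoint relations. With $z_i=1-x_iy_i$, we define
\[
\cS=\cO(\Sq):=\cB/(z_1\cdots z_n).
\]
For $n=2$ this is the algebra $\cO(S^3_{pq\theta})$ of \cite{BHMS}. The quotient $\cB/(z_1,\dots,z_n)$ is the quantum torus $\cO(\mathbb{T}^n_\theta)$. The \emph{rank} of a projective module is its dimension after extending scalars to the division ring of fractions of this torus.

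If $s_i$ are the generating isometries of $C(\mathbb{S}^{2n-1}_{H,\theta})$ and $\zeta_i=\sum_{k\geq0}q_i^ks_i^k(1-s_is_i^*)s_i^{*k}$, then $x_i\mapsto(1-\zeta_i)^{1/2}s_i$ maps $\cS$ onto a dense subalgebra. For $(q,\theta)=(0,0)$, the algebra $\cB$ is the $*$-algebra generated by the shifts in the tensor power $\cT^{\otimes n}$ of the Toeplitz algebra. Its ring theory is studied in \cite{Bav}. Its image in $C(\SH)=\cT^{\otimes n}/\mathcal{K}^{\otimes n}$ is $\cS=\cO(\SH)$, and our rank agrees with that of \cite{Sh}.

In general $\cB$ is a twisted tensor product of the disk algebras $\cD_i=\C\langle x_i,y_i\rangle/(y_ix_i-q_ix_iy_i-1+q_i)$, and $z_i$ commutes with $\cD_j$ for $j\neq i$. Let $\cI_i$ be the ideal of $\cD_i$ generated by $z_i$. When one index is under discussion, we omit it. The elements $x^ky^l$ form a basis of $\cD$, and
\[
xy=1-z,\qquad yx=1-qz,\qquad zx=qxz,\qquad yz=qzy,\qquad \cD/\cI=\C[x^{\pm1}].
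\]
If $q=0$, then the $x^kzy^l$ are matrix units, and $AzA\cong M_\infty(zAz)$ in any quotient $A$ of $\cB$. If $q>0$, then $\cD$ is a Noetherian domain, $\cI=z\cD$, and the powers of each of $x,y,z$ form an Ore set. Each of $\cD[x^{-1}]$ and $\cD[y^{-1}]$ is then a skew polynomial ring in $z$ over a Laurent polynomial ring, and
\begin{equation}
x^ky^k=\prod_{l=0}^{k-1}(1-q^{-l}z),\qquad y^kx^k=\prod_{l=1}^{k}(1-q^lz). \label{xy}
\end{equation}

Let $q=q_i>0$, and let $M$ be an \emph{$x$-torsion} module over a quotient or localization of $\cB$, meaning that each element is killed by a power of $x$. By (\ref{xy}),
\begin{equation}
M=\bigoplus_{l\geq0}M_l,\qquad M_l=\{m:mz=q^lm\}. \label{wt}
\end{equation}
Here $M_0x=0$. The maps $y:M_l\to M_{l+1}$ and $x:M_{l+1}\to M_l$ are bijective, since both composites equal $1-q^{l+1}$. The generators with other indices preserve each $M_l$.

For $S\subset[n]$, let $I_S$ be the ideal of $\cB$ generated by $z_S=\prod_{i\in S}z_i$, and put $\cB_S=\cB/(z_j:j\notin S)$. By a \emph{family} we mean a collection $\cU$ of subsets of $[n]$ that is closed under taking supersets. We put $I_\cU=\sum_{S\in\cU}I_S$. The next statement refines \cite[Proposition 1]{Sh} at the polynomial level.

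\medskip
\textbf{Proposition 1}. We have $I_\cU\cap I_\cV=I_{\cU\cap\cV}$. If $S$ is minimal in $\cU$, then the map $\cB\to\cB_S$ kills $I_{\cU\setminus\{S\}}$ and identifies $I_\cU/I_{\cU\setminus\{S\}}$ with the ideal of $\cB_S$ generated by $z_S$. We call this ideal the \emph{layer} of $S$.

Proof. Choose a linear complement to each $\cI_i$ in $\cD_i$. Let $V_S$ be the tensor product of the $\cI_i$ for $i\in S$ and of the complements for $i\notin S$. Then $\cB=\bigoplus_SV_S$ and $I_\cU=\bigoplus_{S\in\cU}V_S$, while the kernel of $\cB\to\cB_S$ is $\bigoplus_{S'\not\subset S}V_{S'}$. $\square$

\section{Stable ranks of quantum tori}

We need to shorten unimodular rows over quantum tori using multipliers that have no denominators. The tori that occur have centers of arbitrary dimension, and we give a complete proof.

The basic step, taken from Stafford \cite{St1}, enlarges a right ideal with two generators while keeping one chosen element in it. Let $B$ be a right Noetherian ring, $(a,b,c)$ a unimodular row, and $p=ah_1+bh_2$. A \emph{relation} is a row $g=(g_1,g_2)$ with $g_1h_1+g_2h_2=0$. Bars denote classes in $B/pB$. We say that $g$ is \emph{separated} from $X\subset B/pB$ if some $e\in B$ satisfies $me=m$ for all $m\in X$ and $\bar cg_1e=\bar cg_2e=0$.

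\medskip
\textbf{Proposition 2}. Let $K$ be an additive group of relations. Suppose that for every $f\in K$, the element $\bar c$ lies in the submodule generated by all $\bar cg_1,\bar cg_2$ with $g\in K$ separated from $X_f=\{\bar a+\bar cf_1,\bar b+\bar cf_2\}$. Then $(a+cf_1,b+cf_2)$ is unimodular for some $f\in K$.

Proof. Every right ideal $\fr_f=(a+cf_1)B+(b+cf_2)B$ contains $p$. Choose $f$ with $\fr_f$ maximal. If $g$ is separated from $X_f$, then multiplying the generators of $\fr_{f+g}$ by $e$ shows that $\fr_{f+g}\supset\fr_f$. So these ideals are equal, and $cg_1,cg_2\in\fr_f$. Hence $c\in\fr_f$ and $\fr_f=B$. $\square$

\medskip
Let $T$ be a quantum torus, that is, a $\C$-algebra with a basis of monomials $u_\gamma$, $\gamma\in\Gamma=\Z^d$, such that $u_\gamma u_\delta\in\C^\times u_{\gamma+\delta}$. For $\Delta\subset\Gamma$, let $T_\Delta$ be the span of the $u_\gamma$ with $\gamma\in\Delta$, and put $T_+=T_{\Z_\geq^d}$. If $\Delta$ is a subgroup, then $T_\Delta$ is a Noetherian domain normalized by all monomials, so $T_\Delta\setminus\{0\}$ is an Ore set in $T$. The center of $T$ is $Z=T_{\Gamma_0}$ for a subgroup $\Gamma_0$. \emph{Through Proposition 6, we assume that $\Gamma/\Gamma_0$ is infinite.}

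The algebraic group $G=\operatorname{Hom}(\Gamma/\Gamma_0,\C^\times)$ acts on $T$ by rescaling monomials. The automorphisms $\tau_\gamma(a)=u_\gamma^{-1}au_\gamma$ form a Zariski dense subgroup of $G$, because their common fixed monomials are the central ones. So every ideal of $T$ is graded by $\Gamma/\Gamma_0$ and is generated by its intersection with $Z$.

Call $\Omega\subset\Gamma$ \emph{dense} if the $\tau_\gamma$ with $\gamma\in\Omega$ are Zariski dense in $G$. Any translate of a submonoid generating $\Gamma$ is dense, since a closed submonoid of $G$ is a subgroup. For $\Omega$ dense and $g\in T$, the elements $u_\gamma gu_\gamma^{-1}$ with $\gamma\in\Omega$ have the same linear span as the $G$-orbit of $g$. Therefore
\begin{equation}
\sum_{\gamma\in\Omega}u_\gamma gT=TgT. \label{span}
\end{equation}

Fix a subgroup $\Gamma^\circ=\Gamma_0\oplus\Gamma_1$ of finite index in $\Gamma$, and put $T^\circ=T_{\Gamma^\circ}$. Call $p\in T^\circ$ \emph{primitive} if $p\notin\fm T$ for every maximal ideal $\fm$ of $Z$.

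Let $\Delta\subset\Gamma^\circ$ be a subgroup and $\fm$ a maximal ideal of $T_{\Delta\cap\Gamma_0}$. Since $\Delta/(\Delta\cap\Gamma_0)$ is free, $T_\Delta/\fm T_\Delta$ is again a quantum torus. A finitely generated $T_\Delta$-module $N$ is \emph{thin at $\fm$} if $N/N\fm$ is torsion over this domain. We record three facts, which also hold on the left.

\begin{enumerate}
\item[(a)] A submodule $N'$ of a module $N$ thin at $\fm$ is thin at $\fm$. Indeed, $N'\cap N\fm^k\subset N'\fm$ for some $k$, by the Artin--Rees lemma for centrally generated ideals. The module $N/N\fm^k$ has a finite filtration whose factors are quotients of finite sums of copies of $N/N\fm$.
\item[(b)] A cyclic module $T_\Delta/\fr$ is thin at $\fm$ if and only if $\fr\not\subset\fm T_\Delta$. If this holds for all $\fm$ and $\Delta\not\subset\Gamma_0$, then $\fr$ contains a primitive element. To obtain one, multiply generators of $\fr$ by monomials to make their supports disjoint modulo $\Gamma_0$, and add them.
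\item[(c)] For $\fm\subset Z$, the ring $T/\fm T$ is free of finite rank over $T^\circ/\fm T^\circ$ on either side. So elements of $T^\circ\setminus\fm T$ are regular (not zero divisors) modulo $\fm T$. By a rank count, $T/aT$ is a $T^\circ$-module thin at $\fm$ whenever $a$ is regular modulo $\fm T$.
\end{enumerate}

Fix a unimodular row $(a,b,c)$ over $T$. A \emph{modification} replaces $(a,b)$ by $(a+cf_1,b+cf_2)$ with $f_1,f_2\in T_+$.

\medskip
\textbf{Proposition 3}. After a modification, $aT+bT$ contains a primitive element.

Proof. Put $\fr=(aT+bT)\cap T^\circ$, and call a maximal ideal $\fm\subset Z$ good if $\fr\not\subset\fm T$. The good ideals form a Zariski open set. By (a)--(c), $\fm$ is good whenever $aT+bT$ contains an element regular modulo $\fm T$. Modify $(a,b)$ so that the good set is maximal. By (b), it suffices to show that any given $\fm$ is good.

Let $p_j=ah_j+bh_j'$ be finitely many generators of $\fr$. Choose a homomorphism $\ell:\Gamma\to\Z$ that vanishes on $\Gamma_0$ and is positive somewhere on $\Z_\geq^d$. It grades $T$ and all its quotients. Let $F\subset T_+$ be spanned by the monomials of degree at least $N$. For $N$ large and $f\in F$, all terms of $cfh_j$ have higher degree than those of $p_j$. Modulo any maximal ideal not containing $p_j$, the element $p_j+cfh_j$ then has a regular lowest component, and so is regular. Thus replacing $a$ by $a+cf$ preserves all good ideals. It remains to find $f\in F$ that makes $\fm$ good.

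Let $Q$ be the simple Artinian quotient ring of the simple Noetherian ring $T/\fm T$. Choose $a'=a+cf$ with $f\in F$ so that $\mathfrak{j}=a'Q+bQ$ is maximal. Suppose $\mathfrak{j}\neq Q$. Then $a'$ is not a unit, so $a'=a'\epsilon$ for an idempotent $\epsilon\neq1$. Clearing a left denominator of $1-\epsilon$ gives $g\in T\setminus\fm T$ with $g\epsilon=0$ in $Q$. The set $\Omega=\{\gamma:u_\gamma g\in F\}$ contains a translate of $\{\gamma\in\Z^d_\geq:\ell(\gamma)\geq0\}$, so it is dense. For $\gamma\in\Omega$ we have $(a'+cu_\gamma g)\epsilon=a'$, and maximality gives $cu_\gamma g\in\mathfrak{j}$. By (\ref{span}) and simplicity, $c\in\mathfrak{j}$, a contradiction. Hence $\mathfrak{j}=Q$. Clearing right denominators gives an element of $a'T+bT$ regular modulo $\fm T$. $\square$

\medskip
In the next two propositions, $\Delta=\Delta'\oplus\Z\xi$ is a subgroup of $\Gamma^\circ$ with $\xi\neq0$ and $\Delta\cap\Gamma_0\subset\Delta'$.

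\medskip
\textbf{Proposition 4}. Let $p_1,p_2\in T_\Delta$ be nonzero. For all $\tau$ in a dense open subset of $G$, the right ideal $p_1T_\Delta+\tau(p_2)T_\Delta$ contains a nonzero element of $T_{\Delta'}$.

Proof. Put $u=u_\xi$, and let $D'$ be the division ring of fractions of $T_{\Delta'}$. After right multiplication by powers of $u$, write $p_1=\sum_{i=0}^ku^ia_i$ and $p_2=\sum_{i=0}^lu^ib_i$, with coefficients in $T_{\Delta'}$, $k,l\geq1$, and $a_kb_0\neq0$. Let $V$ be the span of the monomials occurring in $p_2$. For $p'\in V$, consider the Sylvester map
\[
(v_1,v_2)\mapsto p_1v_1+p'v_2
\]
on polynomials in $u$ with $\deg v_1<l$ and $\deg v_2<k$. It is given by a square matrix $W(p')$ of size $\nu=k+l$ over $T_{\Delta'}$. If $W(p')$ is injective, then it is invertible over $D'$, so its image contains a nonzero element of $T_{\Delta'}$.

Injectivity is an open condition on $p'$. To see this, fix a basis of $\Delta'$ and let $F_N$ be spanned by the monomials with all exponents in $[-N,N]$. The entries of all $W(p')$ lie in some $F_s$. Choose $N$ with $\nu\dim F_N>(\nu-1)\dim F_{N+s}$. If $W(p')$ is singular, one of its rows is a left $D'$-combination of the others, and those $\nu-1$ rows kill a nonzero vector in $F_N^\nu$. So injectivity can be tested on the fixed finite-dimensional space $F_N^\nu$.

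For every $\tau\in G$, the matrix $W(\tau(b_0))$ is injective, by comparing degrees in $u$. Hence $W(\sum_i\mu^i\tau(u^ib_i))$ is injective for all but finitely many $\mu\in\C$. A positive multiple of the coordinate $\Delta\to\Delta/\Delta'=\Z$ extends to $\Gamma/\Gamma_0$ and defines a one-parameter subgroup of $G$. The open set where $W(\tau(p_2))$ is injective is cofinite in each coset of this subgroup, and so is dense. $\square$

\medskip
\textbf{Proposition 5}. If $aT+bT$ contains a primitive $p\in T_\Delta$, then after a modification it contains both $p$ and a nonzero element of $T_{\Delta'}$.

Proof. Write $p=ah_1+bh_2$, and let $K$ be the group of relations with entries in $T_+$. Every relation over $T$ is a monomial times an element of $K$.

We claim that the entries of the relations generate $T$ as an ideal. Otherwise they all lie in some $\fm T$, and the left ideal $L=Th_1+Th_2$ satisfies $L/\fm L\cong(T/\fm T)^2$. But $L/Tp\subset T/Tp$ is thin at $\fm$ by (a) and (c). So the rank of $L/\fm L$ over $T^\circ/\fm T^\circ$ is at most that of $T/\fm T$, a contradiction.

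We apply Proposition 2 to the localization $B$ of $T$ at $T_{\Delta'}\setminus\{0\}$. Let $f,g\in K$. By the Ore condition, some nonzero $p_1\in T_\Delta$ kills $X_f$, and some nonzero $p_2\in T_\Delta$ kills $\bar cu_\delta$ for every monomial $u_\delta$ of $g_1$ and $g_2$. Then $\tau_\gamma(p_2)$ kills
\[
\bar cu_\gamma g_i=\bar c\,(u_\gamma g_iu_\gamma^{-1})\,u_\gamma .
\]
By Proposition 4, for $\gamma$ in a dense subset of $\Z_\geq^d$ we can write $1=p_1v_1+\tau_\gamma(p_2)v_2$ in $B$. The element $e=\tau_\gamma(p_2)v_2$ separates $u_\gamma g\in K$ from $X_f$. By (\ref{span}), the submodule in Proposition 2 contains $\bar c\,Tg_iT$ for every $g\in K$, and hence contains $\bar c$. So some modification by an element of $K$ is unimodular over $B$. It keeps $p$ in $aT+bT$, and clearing denominators finishes the proof. $\square$

\medskip
\textbf{Proposition 6}. Some modification of $(a,b)$ is unimodular over $T$.

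Proof. By Proposition 3, we may assume that $aT+bT$ contains a primitive $p\in T_\Delta$ for a subgroup $\Delta\subset\Gamma^\circ$. We use induction on the rank of $\Delta$. Put $\Delta_0=\Delta\cap\Gamma_0$. If $\Delta=\Delta_0$, then $p$ is a unit.

Otherwise choose a surjection $\ell:\Delta\to\Z$ that vanishes on $\Delta_0$ and separates the classes modulo $\Delta_0$ in the support of $p$. Put $\Delta'=\ker\ell$. By Proposition 5, we may assume that $aT+bT$ also contains a nonzero $p'\in T_{\Delta'}$. If $\Delta_0=0$, then $p'$ is primitive and the induction applies.

Suppose $\Delta_0\neq0$. As $\Delta_0$ is a direct summand of $\Delta$, there is a homomorphism $\phi:\Delta\to\Z$ that is injective on the support of $p'$ and has $\phi(\delta)=1$ for some $\delta\in\Delta_0$. With $\Xi=\ker\phi$ and $t=u_\delta$, we have $T_\Delta=T_\Xi[t^{\pm1}]$ and $\Xi\not\subset\Gamma_0$. The nonzero coefficients of $p'$ as a polynomial in $t$ are units. So
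\[
N=T_\Delta/(pT_\Delta+p'T_\Delta)
\]
is finitely generated over $T_\Xi$. We show that $N$ is thin at every maximal ideal $\mathfrak{n}$ of $T_{\Xi\cap\Gamma_0}$. Then (a) and (b), applied to the submodule generated by $1$, give a primitive element of $T_\Xi$ in $aT+bT$, which completes the induction.

Write $T_\Xi/\mathfrak{n}T_\Xi=\Lambda[u^{\pm1};\sigma]$, where $\Lambda$ is the part of $\ell$-degree zero and $u$ is a monomial of degree one. Let $D'\subset D$ be the division rings of fractions of $\Lambda$ and $\Lambda[u^{\pm1};\sigma]$. We must show that the finite-dimensional $D$-space
\[
W=D[t^{\pm1}]/(pD[t^{\pm1}]+p'D[t^{\pm1}])
\]
is zero. By the choice of $\ell$, the image of $p$ is $\sum_{i=j}^ku^iv_i\pi_i(t)$, where $v_i\in\Lambda$ are monomials, $\pi_i\in\C[t^{\pm1}]$, and $\pi_j\pi_k\neq0$. By primitivity, the $\pi_i$ have no common zero in $\C^\times$. Hence $W=W(t-\mu)$ for all $\mu\in\C^\times$, and every nonzero element of $\C[t^{\pm1}]$ acts bijectively on $W$.

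Let $\omega\in W$ be the class of $1$, and put $Y=\omega D'[t^{\pm1}]$. Since $\omega p'=0$, each space $Yu^i=\omega u^iD'[t^{\pm1}]$ is finite-dimensional over $D'$, so $\pi_j$ and $\pi_k$ act bijectively on it. The equation $\omega p=0$ now gives
\[
Y_1:=\sum_{j\leq i\leq k}Yu^i=\sum_{j\leq i<k}Yu^i=\sum_{j<i\leq k}Yu^i.
\]
Thus $Y_1u=Y_1$, and all $\omega u^i$ lie in one finite-dimensional $D'$-space. A linear dependence among them shows that a nonzero element of $D$ kills $\omega$. So $\omega=0$ and $W=0$. $\square$

\medskip
\textbf{Corollary 1}. For any quantum torus $T$ and $r\geq3$, the group $E_r(T)$ is transitive on unimodular rows.

Proof. Let $v=(a,b,c_3,\dots,c_r)$ be unimodular. If $\Gamma/\Gamma_0$ is infinite, choose $c\in\sum c_iT$ with $(a,b,c)$ unimodular. By Proposition 6, elementary operations make the first two entries unimodular, so $v\in e_1E_r(T)$.

If $\Gamma/\Gamma_0$ is finite, then $T$ is Azumaya over the Laurent polynomial ring $Z$, and is generically a division algebra. By (iii), the kernel of $v$ is free, so $v=e_1g$ with $g\in GL_r(T)$. By (i), we can multiply the last row of $g$ by a unit to get $[g]=0$ in $K_1(T)$. Over the iterated Laurent series field, $T$ becomes simple Artinian, so $g$ becomes a product of elementary matrices \cite[Chapter V]{Ba}. By (iii) again, $g\in E_r(T)$. $\square$

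\section{Unimodular rows over quantum spaces}

We now pass from $\cO(\mathbb{T}_\theta^n)$ to $\cS$ and $\cB$, one layer at a time. The first proposition is an algebraic counterpart of the rearrangements of matrix entries used in \cite{Sh}.

\medskip
\textbf{Proposition 7}. Let $J\cong M_\infty(A')$ be an ideal of $A$, with $A'$ unital, and let $r\geq2$. Every unimodular row $v\equiv e_1\pmod J$ lies in $e_1E_r(J)$.

Proof. If $v\gamma=1$, then $\gamma'=e_1^t+\gamma(1-v_1)$ is a right inverse of $v$ congruent to $e_1^t$. Choose an idempotent $e\in J$ such that $v-e_1$ and $\gamma'-e_1^t$ have entries in $eAe$. Then $v=(1-e)e_1+v'$, with $v'$ unimodular over $eAe$. So $(v',0)g=(e,0,\dots,0)$ for some $g\in E_{r+1}(eAe)$.

Choose $s\in(1-e)Je$ and $s'\in eJ(1-e)$ with $s's=e$, and put
\[
U=\begin{pmatrix}e1_r&se_2^t\end{pmatrix},\qquad U'=\begin{pmatrix}e1_r\\ s'e_2\end{pmatrix},\qquad \tilde g=1_r+U(g-e1_{r+1})U'.
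\]
Since $U'U=e1_{r+1}$, the map $g\mapsto\tilde g$ is a homomorphism. It sends elementary matrices to elementary matrices over $J$, except those in positions $(2,r+1)$ and $(r+1,2)$, which are commutators of the others. Hence $\tilde g\in E_r(J)$. From $vU=(v',0)$ we get $v\tilde g=e_1$. $\square$

\medskip
\textbf{Proposition 8}. Suppose $S\neq\emptyset$ and $q_i>0$ for all $i\in S$. Let $(a,b,c)$ be a unimodular row over $R=\cB_S$ that is congruent to $e_1$ modulo $z_SR$. Then $(a+cf_1,b+cf_2)$ is unimodular for some $f_1,f_2\in R$.

Proof. Say $S=\{1,\dots,s\}$. The ring $R$ is a Noetherian domain. Put $R_j=R[z_S^{-1},x_1^{-1},\dots,x_j^{-1}]$. Then $T=R_s$ is a quantum torus on $x_1,\dots,x_n,z_1,\dots,z_s$. We have $T_+\subset R$, and no positive power of $z_1$ is central. By Proposition 6, we may assume that $(a,b)$ is unimodular over $R_s$.

Suppose that $(a,b)$ is unimodular over $R_j$ with $j\geq1$. We make it unimodular over $B=R_{j-1}$, again with multipliers from $R$. Omit the index $j$ from $x,y,z$. We have $p=x^N=ah_1+bh_2$ for some $N$ and some $h_1,h_2\in B$. Let $K$ be the left $R$-module of relations with entries in $R$, and put $\mathfrak{a}=\sum_{g\in K}(g_1B+g_2B)$.

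We first show that $\mathfrak{a}=B$. In a Noetherian ring, a right ideal stable under left multiplication by a unit is also stable under its inverse. So $\mathfrak{a}R_j$ is a two-sided ideal of $R_j$. It contains the entries of
\[
1_2-\binom{h_1}{h_2}x^{-N}(a,b),
\]
because the rows of this matrix lie in $K$ after clearing left denominators. Over a nonzero Noetherian ring, $1_2$ is not a column times a row. Hence $\mathfrak{a}R_j=R_j$, and $\mathfrak{a}$ contains some $x^k$. It then contains $x^ky^k$ and $y^kx^k$, which are coprime polynomials in $z$ by (\ref{xy}). So $\mathfrak{a}=B$.

The module $M=B/pB$ is $x$-torsion. Fix $f,g\in K$, and let $M'$ be the submodule in Proposition 2. In the decomposition (\ref{wt}), $\bar cy^kg_i$ lies in $\bigoplus_{l\geq k-k_0}M_l$, where $k_0$ depends only on $g$. So for all $k$ beyond some $k_1$, a polynomial in $z$ separates $y^kg$ from $X_f$, and $\bar cy^kg_i\in M'$.

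Conjugation by $y$ on $R[y^{-1}]$ is diagonalizable with nonzero eigenvalues. Hence $g_i$ is a linear combination of the $y^kg_iy^{-k}$ with $k_1\leq k\leq l$, for some $l$. It follows that $\bar cg_iy^l\in M'$. As $y$ acts injectively on the $x$-torsion module $M/M'$, we get $\bar cg_i\in M'$. Thus $\bar c\in\bar c\mathfrak{a}\subset M'$, and Proposition 2 applies.

After $s$ such steps, $(a,b)$ is unimodular over $R_0$, so $z_S^k\in aR+bR$ for some $k$. We still have $1-a\in z_SR$, and $z_S$ is normal. Hence $(1-a)^k\in aR+bR$, and so $1\in aR+bR$. $\square$

\medskip
\textbf{Theorem 1}. Let $A=\cB/I_\cU$ for a family $\cU$ of nonempty sets, for example $A=\cB$ or $A=\cS$. Then $E_r(A)$ is transitive on unimodular rows for every $r\geq3$.

Proof. We use downward induction on the size of $\cU$. If $\cU$ contains all nonempty sets, apply Corollary 1. Otherwise let $S\neq\emptyset$ be maximal outside $\cU$, and put $J=I_{\cU\cup\{S\}}/I_\cU$. By induction and lifting, it suffices to treat a unimodular row $v=(a,b,c_3,\dots,c_r)\equiv e_1\pmod J$.

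If $q_i=0$ for some $i\in S$, apply Proposition 7 to the ideal $Az_iA\supset J$. Otherwise choose $c\in\sum c_iA$ with $(a,b,c)$ unimodular. Apply Proposition 8 to its image over $\cB_S$, and lift $f_1,f_2$ to $A$. The right ideal $\fr=(a+cf_1)A+(b+cf_2)A$ contains an element that maps to $1\in\cB_S$. By Proposition 1, this element acts as the identity on $J$, so $J\subset\fr$. Since $a+cf_1\in1+J$, we get $\fr=A$, and hence $v\in e_1E_r(A)$. $\square$

\section{Projective modules over $\cO(\Sq)$}

It remains to compute the algebraic $K_0$-group. We invert the $x_i$ one at a time, using a $q$-analogue of Kashiwara's equivalence for $D$-modules. At the end we use split Milnor squares, as Vorst \cite{Vo} did for commutative monomial quotients.

\medskip
\textbf{Proposition 9}. Every projective module over $\cB$ or $\cS$ is stably free.

Proof. We prove this for every algebra $A$ obtained from $\cB$ or $\cS$ by adjoining inverses of some of the $x_i$. When $q_i=0$, this means setting $z_i=0$. We use induction on the number of the remaining $x_i$, for all $n$ at once. For $n=0$ we put $\cB=\C$ and $\cS=0$.

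Suppose that all $x_i$ are inverted. Then $\cB$ becomes a skew polynomial ring $B$ over $\cO(\mathbb{T}^n_\theta)$ in the nonzero $z_i$, and (i) applies to it. This also settles the sphere if some $q_i=0$. Otherwise, for $j\geq2$, the ring $B/(z_1\cdots z_j)$ is the pullback of
\[
B/(z_1\cdots z_{j-1})\longrightarrow B/(z_1\cdots z_{j-1},z_j)\longleftarrow B/(z_j).
\]
The first map splits, so it is onto on $K_1$. Hence $K_0$ of the pullback embeds in $K_0(B/(z_1\cdots z_{j-1}))\oplus K_0(B/(z_j))$. By (i) and induction on $j$, the rank is injective on $K_0(B/(z_1\cdots z_j))$, as required.

Now let $x=x_i$ be a generator that has not been inverted, with $q_i=0$ if possible. Let $A'$ be the algebra of the same kind as $A$ on the other indices. The induction hypothesis applies to $A'$ and to $A[x^{-1}]$.

If $q_i=0$, then $AzA\cong M_\infty(A')$, so $K_0(A')\to K_0(A)\to K_0(A[x^{-1}])$ is exact. The first map sends the generator to $[zA]=[A]-[xyA]=0$, since $yx=1$. This proves the claim in that case.

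If $q_i>0$, then $A$ and $A'$ are Noetherian by the choice of $i$. Also $x$ is regular in $A$. For the sphere, this is seen on the ideal $\cI_i\otimes A'$ and on the quotient by it, where $x$ is invertible. Let $P$ be projective. After adding a free module, $P[x^{-1}]$ is free, and we can choose a basis inside $P$. This gives an exact sequence
\[
0\to A^m\to P\to M\to0
\]
in which $M$ is $x$-torsion.

We have $M=\bigoplus_lM_0y^l$ by (\ref{wt}). Since $z$ acts as $1$ on $M_0$, the space $M_0\cong M/My$ is an $A'$-module. The functor $M\mapsto M_0$ is exact and faithful on $x$-torsion modules. Both $\cD_i$ and $\cI_i$ map onto $\cD_i/\cD_iy=\bigoplus_k\C x^k$, so $A/Ay=\bigoplus_kx^kA'$ is free over $A'$. In particular, the $x$-torsion module $F=A/xA$ has $F_0\cong A'$. Every element of $M_0$ defines a homomorphism $F\to M$. Hence $M$ is a quotient of a finite sum of copies of $F$, and $M_0$ is finitely generated.

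As $y$ is injective on $M$, the sequence
\[
0\to(A/Ay)^m\to P/Py\to M_0\to0
\]
is exact. So $M_0$ has projective dimension at most one over $A'$, and by induction it has a finite resolution by free modules of finite rank. This lifts to a finite resolution of $M$ by finite sums of copies of $F$. Since $x$ is regular, $F$ has a finite free resolution over $A$. Therefore so do $M$ and $P$, and $P$ is stably free. $\square$

\medskip
\textbf{Theorem 2}. For all $n\geq1$, $q\in[0,1)^n$, and $\theta$, every finitely generated projective module of rank at least two over $\cO(\Sq)$ is free. If $n\geq2$ and $(q,\theta)\neq(0,0)$, there is one of rank one that is not free. Both statements also hold over $\cB$.

Proof. The first statement follows from Theorem 1 and Proposition 9.

For the second, we use an example of the type studied in \cite{St2}. Take $(u,v)=(x_i,x_j)$ if $\lambda_{ij}\neq1$, or $(u,v)=(z_i,x_i)$ if $q_i>0$. Then $uv=\lambda vu$ with $\lambda\neq0,1$. There is a homomorphism from $\cS$ to a quantum torus $T$ that sends $u,v$ to independent monomials. Namely, $T$ is $\cO(\mathbb{T}^n_\theta)$ or $\cB_{\{i\}}[x_i^{-1},z_i^{-1}]$. The identity
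\[
(1+u)(\lambda+v)-(1+v)(1+\lambda u)=\lambda-1
\]
shows that the kernel $P$ of the row $(1+u,1+v)$ is projective of rank one. The resulting idempotent matrix with range $P$ has a nonzero polynomial in $v$ as its $(1,2)$-entry, and a nonzero polynomial in $u$ as its $(2,1)$-entry.

Suppose that $P\otimes T$ is generated by one column $(g,h)^t$. Newton polytopes add under multiplication, so the supports of $g$ and $h$ lie on lines parallel to the exponents of $v$ and $u$ respectively. Comparing Newton polytopes in $(1+u)g=-(1+v)h$, we may multiply the column by a unit to get $g=1+\mu v$ and $h=-(1+\nu u)$. Comparing coefficients gives $\mu=\nu=1$ and $uv=vu$, a contradiction. $\square$

\medskip
In particular, for every twist, each idempotent over $\cO(\Sq)$ of rank $m\geq2$ defines the free module of rank $m$ over $C(\mathbb{S}^{2n-1}_{H,\theta})$.

\section{Projective modules over $\cO(\SH)$}

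From now on $(q,\theta)=(0,0)$. Grade $\cS$ by $\deg x_i=1$ and $\deg y_i=-1$. Its part of degree zero is the coordinate algebra $\cP=\cO(\mathbb{P}^{n-1}(\cT))$, which is dense in $C(\mathbb{P}^{n-1}(\cT))=C(\SH)^{U(1)}$ \cite{HNPSZ}. Let $A$ be one of $\cB$, $\cS$, and $\cP$. In the last two cases we omit the set $[n]$ from all families, and $I_\cU$ denotes the corresponding ideal of $A$.

The layer of $S$ is now the algebra of finite matrices indexed by $\Z_\geq^S$ over a Laurent polynomial ring $L_S$. For $\cB$ and $\cS$, the matrix units are $x^\alpha z_Sy^\beta$ and $L_S=\C[x_j^{\pm1}:j\notin S]$. For $\cP$, setting one of these $x_j$ equal to $1$ gives the same description with one variable less.

The idempotents $x_i^ky_i^k$ generate the algebra of locally constant functions on the unit space of the groupoid used in \cite{Sh}. This space is $(\Z_\geq\cup\{\infty\})^n$ for $\cB$, and the complement of $\Z_\geq^n$ in it for $\cS$ and $\cP$. Each $I_\cU$ is an increasing union of corners of $A$ by idempotents of this algebra. So $K_0(I_\cU)$ is the Grothendieck group of idempotent matrices over $I_\cU$.

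An idempotent is \emph{diagonal} if it is a diagonal matrix of locally constant functions. It acts on the layer of $S$ by a diagonal matrix of zeros and ones, given by its values at the points whose finite coordinates are exactly those in $S$. By continuity, if there is a one for $S$, then there are infinitely many ones for each $S'\supsetneq S$.

The \emph{support} of an idempotent $p$ is the smallest family $\cU$ such that $p$ has entries in $I_\cU$. It exists by Proposition 1 and depends only on the equivalence class of $p$.

\medskip
\textbf{Proposition 10}. Two idempotents over $A$ are equivalent if and only if they have the same support $\cU$ and the same class in $K_0(I_\cU)$. Every idempotent is equivalent to a diagonal one.

Proof. Let $p\neq0$ have support $\cU$, and let $\cM$ be the set of minimal members of $\cU$. The ring $I_\cU/I_{\cU\setminus\cM}$ is the product of the layers of the $S\in\cM$. The component of $p$ in each of them is nonzero, so it has a rank $m_S\geq1$, and $[p]$ determines these ranks.

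We first construct from $\cU$ and $[p]$ a diagonal $p_0$ with the same support and class. Start with $p_0=\boxplus_{S\in\cM}\boxplus^{m_S}z_S$. By (ii) and half exactness, $[p]-[p_0]$ comes from $K_0(I_\cV)$ with $\cV=\cU\setminus\cM$. Let $S$ be minimal in $\cV$. The $K_0$-group of its layer is generated by any diagonal matrix unit. We can add this generator by passing to $p_0\boxplus z_S$. We can subtract it by removing $\chi x^\alpha z_Sy^\alpha$ from a suitable diagonal entry $\chi$ of $p_0$, and this can be repeated because $p_0$ has infinitely many ones for $S$. Neither operation affects the layers in $\cM$. So we can arrange that $[p]-[p_0]$ comes from $K_0(I_{\cV\setminus\{S\}})$. Continuing in this way, we reach $[p]=[p_0]$.

It remains to prove that $p\sim p_0$. The entries of $p_0$ generate the ideal $I_\cU$, since they generate each of its layers. Thus every idempotent over $I_\cU$ is a summand of a multiple of $p_0$, and
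\[
p\boxplus(\boxplus^kp_0)\sim\boxplus^{k+1}p_0
\]
for some $k\geq2$. Let $N$ be the size of $p_0$, and put $R=p_0M_N(A)p_0$. Under the equivalence between summands of multiples of $p_0A^N$ and projective $R$-modules, $p$ corresponds to the kernel of a right invertible $k\times(k+1)$ matrix $\Phi$ over $R$. We must show that $\ker\Phi\cong R$.

The ideal $J=p_0M_N(I_{\cU\setminus\cM})p_0$ has $R/J\cong\prod_{S\in\cM}M_{m_S}(L_S)$. By (ii), the image of $\Phi$ consists of the first $k$ rows of a matrix in
\[
\prod_{S\in\cM}SL_{(k+1)m_S}(L_S)=E_{k+1}(R/J).
\]
Lifting this matrix, we may assume that $\Phi\equiv(1_k,0)\pmod J$.

Since $p_0$ is diagonal, $J$ has a finite filtration by ideals of $R$ with factors $M_\infty(L_S)$, $S\in\cU\setminus\cM$. Applying Proposition 7 to these factors in turn, we bring the first row of $\Phi$ to $e_1$ by an element of $E_{k+1}(J)$. Deleting the first row and column preserves the kernel, right invertibility, and the congruence. Proposition 7 holds for all lengths at least two, so we can delete all $k$ rows in this way. Hence $\ker\Phi\cong R$. $\square$

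\medskip
\textbf{Theorem 3}. Every idempotent over $\cO(\SH)$ is equivalent to exactly one projection
\begin{equation}
\boxplus_{S\in\cM}\boxplus^{m_S}z_S, \label{std}
\end{equation}
where $\cM$ is a set of mutually incomparable proper subsets of $[n]$ and $m_S\geq1$. In particular, every finitely generated projective module of positive rank is free. The same holds over $\cB$, with $S=[n]$ allowed.

Proof. We keep the notation of the previous proof. By half exactness, $K_0(I_{\cU\setminus\cM})$ is generated by the $[z_S]$ with $S\in\cU\setminus\cM$. Write such an $S$ as $S'\sqcup\{j\}$ with $S'\in\cU$. Then $z_{S'}$ is the orthogonal sum of $z_S$ and $z_{S'}x_jy_j$, and $z_{S'}x_jy_j\sim z_{S'}$. So $[z_S]=0$ in $K_0(I_\cU)$. Hence $p$ has the same support and class as (\ref{std}), and Proposition 10 applies. The data $\cM$ and $m_S$ are invariants of $p$. Positive rank means $\cM=\{\emptyset\}$, and $z_\emptyset=1$. $\square$

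\medskip
The projections (\ref{std}) are the reduced sums of standard projections of \cite{Sh}. They remain inequivalent over the C*-algebra by \cite[Proposition 5]{Sh}. This gives the following description of Sheu's standard monoid.

\medskip
\textbf{Corollary 2}. Extension of scalars identifies the monoid of projective modules over $\cO(\SH)$ with the standard submonoid $\mathfrak{P}'(C(\SH))$ of \cite{Sh}. A projective $C(\SH)$-module of any positive rank is free if and only if it is isomorphic to one defined by an idempotent over $\cO(\SH)$.

\medskip
\textbf{Remark}. Known stable rank results show that in rank $m\geq1$ the polynomial hypothesis is needed exactly when $n>2m$. For $n\leq2m$, all projective modules of rank $m$ are free, because $K_0(C(\SH))=\Z[1]$ \cite{HNPSZ} and the connected stable rank is at most $\lceil n/2\rceil+1$ \cite[Section 4]{Sh}.

For $n\geq N=2m+1$, the algebra $\cT^{\otimes N}$ has topological stable rank $m+1$ \cite{Ni}. So it has a unimodular row $v$ whose symbol $\mathbb{T}^N\to\C^{m+1}\setminus\{0\}$ has degree one. If the kernel of $v$ over $C(\SH)$ were free, then $v$ would be a row of an invertible matrix. The symbol of that matrix would have nonzero Chern character in degree $N\geq3$. This is impossible, since the symbol map factors through $\cT^{\otimes n-1}\otimes C(\mathbb{T})$, whose $K_1$-group is generated by the coordinate of the circle.

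\section{Projective modules over $\cO(\mathbb{P}^{n-1}(\cT))$}

The equivalence $x_jy_j\sim1$ used in Theorem 3 is not available in degree zero. Over $\cP$, the whole $K_0$-class takes the place of the rank. Put $Q_j=z_{j+1}\cdots z_n$ for $1\leq j\leq n$. By \cite[Theorem 4]{Sh}, these projections give a basis of $K_0(C(\mathbb{P}^{n-1}(\cT)))$.

\medskip
\textbf{Theorem 4}. The map $K_0(\cP)\to K_0(C(\mathbb{P}^{n-1}(\cT)))\cong\Z^n$ is an isomorphism. Each class of positive rank is represented by exactly one projective $\cP$-module up to isomorphism. Thus the projective modules of positive rank form the cancellative semigroup $\Z^{n-1}\times\Z_{\geq1}$.

Proof. Consider the ideals of $\cP$ that correspond to $I_{\{j+1,\dots,n\}}$ for $0\leq j\leq n$. The $j$-th factor of this chain is the part of degree zero of $\cD^{\otimes j-1}\otimes\C[x_j^{\pm1}]\otimes\cI^{\otimes n-j}$. Setting $x_j=1$ identifies it with $\cD^{\otimes j-1}\otimes\cI^{\otimes n-j}$. By Proposition 9, its $K_0$-group is generated by the image of $Q_j$. So the $[Q_j]$ generate $K_0(\cP)$. They map to a basis, which proves the first statement.

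An idempotent of positive rank has $\emptyset$ in its support, so $I_\cU=\cP$, and uniqueness follows from Proposition 10. The construction of $p_0$ in that proposition, started from $\boxplus^m1$, realizes any given class of rank $m\geq1$. $\square$

\end{document}
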